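\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GS}{\mathfrak S}
\newcommand{\CB}{\mathcal B}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of trace formulas for Wiener--Hopf operators]
{A short proof of the trace formulas for non-smooth functions of Wiener--Hopf operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wiener--Hopf operators, trace formulas, Cayley transform, entanglement entropy}
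\subjclass[2020]{Primary 47B35; Secondary 47B10, 47G30}

\begin{abstract}
We give a short, self-contained proof of the main results of Leschke, Sobolev and Spitzer on non-smooth functions of truncated Wiener--Hopf operators: the uniform Schatten class estimate ($d\ge1$) and the uniform asymptotic trace formula ($d=1$). One elementary inequality for the Cayley transform controls both the operator and the asymptotic coefficient, which turns out to be an absolutely convergent integral. An induction on powers then reduces any finite union of intervals to half-lines. Widom's half-line formula is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

Let $a$ be a bounded real-valued function on $\R^d$, and for $\alpha>0$ let $\op_\alpha(a)=a(-i\nabla/\alpha)$ be the corresponding Fourier multiplier on $L^2(\R^d)$. For a set $\Lambda\subset\R^d$ with indicator $\chi_\Lambda$ and a continuous function $f$, we consider the Wiener--Hopf operator $W_\alpha(a;\Lambda):=\chi_\Lambda\op_\alpha(a)\chi_\Lambda$ and the difference
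\begin{equation}\label{D:eq}
D_\alpha(a,\Lambda;f):=\chi_\Lambda f\bigl(W_\alpha(a;\Lambda)\bigr)\chi_\Lambda-W_\alpha(f\circ a;\Lambda).
\end{equation}
When $\Lambda$ is a half-line and $f$ is smooth, H.~Widom \cite{W82} identified the trace of \eqref{D:eq} with an explicit double integral $\CB(a;f)$; see also \cite{Pel89}. Motivated by the entanglement entropy of free fermions, H.~Leschke, A.V.~Sobolev and W.~Spitzer \cite{LSS} treated functions with a singularity such as $|t|^\gamma$, $\gamma>0$, uniformly in a class of \emph{multi-scale} symbols. Their main results are the estimate \cite[Theorem 3.5]{LSS} and, for a set $I\subset\R$ with $\omega$ endpoints, the asymptotic formula \cite[Theorem 4.7]{LSS}. These have the form
\begin{equation}\label{main:eq}
\|D_\alpha(a,\Lambda;f)\|_{q}^q\le C\alpha^{d-1}V_{q\sigma,1},\qquad
\tr D_\alpha(a,I;f)=\omega\CB(a;f)+o(V_{\sigma,1}),
\end{equation}
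where the integrals $V_{\sigma,\rho}$, defined in \eqref{V:eq}, measure the size of the symbol. (Statements in \cite{LSS} are numbered as in the arXiv version of May 2016.)

The proof in \cite{LSS} imports four results: an operator inequality for non-smooth functions \cite{S17}, Schatten class bounds for pseudo-differential operators \cite{S14}, the existence and estimation of $\CB(a;f)$ as a principal value \cite{S16}, and Widom's formula. To these it adds an analysis of the resolvent, first for one interval and then for several, and the Helffer--Sj\"ostrand formula. We know of no shorter route in the literature. Later work, such as \cite{S18,BM,PS}, continues to rely on \cite{S17}.

In this paper we prove both statements \eqref{main:eq} at full strength, as Theorems \ref{bound:thm} and \ref{asymp:thm}, using none of these tools. There are three simplifications.

\begin{enumerate}
\item \textbf{The operator.} We expand $f$ in powers of rescaled Cayley transforms. For these powers the required bound is a telescoping identity, Lemma \ref{cayley:lem}.
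\item \textbf{The coefficient.} The integrand of $\CB(a;f)$ is dominated by a sum of squared kernels of commutators with the same Cayley transforms. Hence Lemma \ref{cayley:lem} also shows that the integral converges \emph{absolutely}. This replaces the use of \cite{S16}.
\item \textbf{The intervals.} A trace-norm form of locality passes from a function $g$ to its powers $g^k$ by a short induction. This handles all unions of intervals at once and replaces the resolvent analysis.
\end{enumerate}
Apart from textbook analysis, we quote only the $q$-triangle inequality and the standard partition of unity for a slowly varying scale.

Several ingredients have a history. Proposition \ref{nonsmooth:prop} is due to Sobolev \cite{S17}, except for a borderline case; see \cite{Ric} for a sharp result on $|t|^\gamma$. Estimating functions of unitary operators by Fourier series goes back to M.G.~Krein \cite{Kr} and, for $q<1$, to V.V.~Peller \cite{Pel87}. The passage to the line by the Cayley transform is noted in \cite{MS}, whose wavelet method is close to Step 2 of Lemma \ref{smooth:lem}. Lemma \ref{symbol:lem} combines the partition of unity used in \cite{LSS} with a lattice decomposition in the spirit of \cite{BS}. Step 1 in Subsection \ref{widom:subsect} is the classical factorisation argument behind the strong Szeg\H o theorem, cf.\ \cite{W76}. Localising polynomial functions and then closing the asymptotics is a standard method, see e.g.\ \cite{S18}. What we have not found elsewhere is observation (2), the form of locality in (3), and the resulting proof of \eqref{main:eq}.

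Sections \ref{est:sect} and \ref{WH:sect} contain the estimates. The one-dimensional results are stated in Section \ref{asymp:sect} and proved in Sections \ref{half:sect} and \ref{int:sect}. Section \ref{entropy:sect} deduces the bounds and asymptotics for the entropies. We do not revisit the separate computation of $\CB$ at low temperature in \cite[Section 9]{LSS}.

\section{Estimates}\label{est:sect}

\subsection{Schatten--von Neumann classes and the Cayley transform}
We write $\|T\|_q$ for the $\ell^q$-(quasi-)norm of the singular values of $T$, and $\GS_q$ for the class where it is finite. For $0<q\le1$ the \emph{$q$-triangle inequality} \cite{Rot} states that
\begin{equation}\label{tri:eq}
\Bigl\|\sum_j T_j\Bigr\|_q^q\le\sum_j\|T_j\|_q^q.
\end{equation}
Since $\GS_q$ is complete, it applies to any strongly convergent series. In this section $X,Y$ are bounded self-adjoint operators, and the constants do not depend on them. Put
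\[
u(t):=\frac{t-i}{t+i},\qquad t\in\R.
\]

\begin{lem}\label{cayley:lem}
If $0<p\le1$, $q\ge p$ and $X-Y\in\GS_p$, then for all $k\in\Z$
\[
\|u(X)^k-u(Y)^k\|_q^q\le 2^q|k|\,\|X-Y\|_p^p.
\]
\end{lem}

\begin{proof}
The operators $u(X),u(Y)$ are unitary, and
\[
u(X)-u(Y)=2i(X+i)^{-1}(X-Y)(Y+i)^{-1}.
\]
Telescoping and \eqref{tri:eq} show that $T:=u(X)^k-u(Y)^k$ satisfies $\|T\|_p^p\le2^p|k|\|X-Y\|_p^p$. As $\|T\|\le2$, we have $\|T\|_q^q\le2^{q-p}\|T\|_p^p$.
\end{proof}

\begin{lem}\label{smooth:lem}
Let $q,\sigma\in(0,1]$ and $n\ge2$. Assume that $nq\ge2$ or $(n-\sigma)q>1$. If $g\in C^n(\R)$ is supported in an interval of length $2\rho$, then
\[
\|g(X)-g(Y)\|_q^q\le C\bigl(\rho^{n-\sigma}\|g^{(n)}\|_{L^\infty}\bigr)^q\,\|X-Y\|_{q\sigma}^{q\sigma},
\]
with $C=C(n,q,\sigma)$.
\end{lem}

\begin{proof}
After an affine change of variable we may assume that $g$ is supported in $[-1,1]$ and $|g^{(n)}|\le1$.

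\underline{Step 1: $nq\ge2$.} The function $g\circ u^{-1}$ is $C^n$ on the unit circle. Thus $g=\sum_{k\in\Z}c_ku^k$ uniformly, with $\sum|k|^{2n}|c_k|^2\le C$. By H\"older's inequality,
\[
\sum_{k}|k||c_k|^q\le\sum_{k\ne0}|k|^{-1}\bigl(|k|^n|c_k|\bigr)^q\le C\Bigl(\sum_{k\ne0}|k|^{-\frac2{2-q}}\Bigr)^{1-\frac q2}\le C.
\]
Now use \eqref{tri:eq} and Lemma \ref{cayley:lem} with $p=q\sigma$.

\underline{Step 2: $(n-\sigma)q>1$.} (This step is not needed for trace norms.) Take $\varphi\in C_0^\infty(-1,1)$ with $\int\varphi=1$ and $\int t^k\varphi(t)dt=0$ for $1\le k<n$, and put $\varphi_j(t):=2^j\varphi(2^jt)$. Then $g=\sum_{j\ge0}g_j$ uniformly, where $g_0:=g*\varphi$ and $g_j:=g*(\varphi_j-\varphi_{j-1})$. The function $\varphi_j-\varphi_{j-1}$ and all its derivatives are orthogonal to the polynomials of degree less than $n$. Hence Taylor's formula for $g$ gives $|g_j^{(l)}|\le C_l2^{j(l-n)}$ for every $l\ge0$.

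A smooth partition of unity splits $g_j$ into $O(2^j)$ functions that obey the same bounds and are supported in intervals of length $2^{1-j}$. Apply Step 1 to each of them, with $\rho=2^{-j}$ and with an integer $l\ge2/q$ in place of $n$. By \eqref{tri:eq} we obtain the claim with the constant $C\sum_j2^j2^{-j(n-\sigma)q}<\infty$.
\end{proof}

\subsection{Non-smooth functions}
We use the same class of functions as \cite{LSS}.

\begin{cond}\label{f:cond}
For some $t_0\in\R$, $\gamma>0$, $n\ge2$ and $R\in(0,\infty]$, the function $f\in C(\R)\cap C^n(\R\setminus\{t_0\})$ vanishes for $|t-t_0|\ge R$, and
\[
\tn{f}_{n,\gamma}:=\max_{0\le k\le n}\ \sup_{t\ne t_0}|t-t_0|^{k-\gamma}|f^{(k)}(t)|<\infty.
\]
\end{cond}

Fix $\zeta\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and write $\zeta_\rho(t):=\zeta((t-t_0)/\rho)$. The operator \eqref{D:eq} depends only on the values of $f$ for $|t|\le\|a\|_{L^\infty}$. So the case $R=\infty$ reduces to $R<\infty$ on multiplying $f$ by a suitable $\zeta_\rho$.

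\begin{prop}\label{nonsmooth:prop}
Let $f$ satisfy Condition \ref{f:cond} with $R<\infty$. Let $n,q,\sigma$ be as in Lemma \ref{smooth:lem}, and let $\sigma<\gamma$. Then
\[
\|f(X)-f(Y)\|_q^q\le C R^{q(\gamma-\sigma)}\tn f_{n,\gamma}^q\,\|X-Y\|_{q\sigma}^{q\sigma},\qquad C=C(n,q,\sigma,\gamma).
\]
\end{prop}

\begin{proof}
Let $\rho_j:=2^{-j}R$ and $f_j:=(\zeta_{\rho_j}-\zeta_{\rho_{j+1}})f$. Then $f=\sum_{j\ge0}f_j$ uniformly, $f_j$ is supported where $\rho_j/2\le|t-t_0|\le2\rho_j$, and $|f_j^{(n)}|\le C\tn f_{n,\gamma}\rho_j^{\gamma-n}$. Apply Lemma \ref{smooth:lem} to each $f_j$ and sum the geometric series $\sum_j\rho_j^{q(\gamma-\sigma)}$.
\end{proof}

\begin{lem}\label{dense:lem}
Let $f$ satisfy Condition \ref{f:cond} with $n=2$ and $R<\infty$, and let $0<\beta<\gamma$. Then $f$ is a limit, in the norm $\tn{\cdot}_{2,\beta}$, of functions from $C_0^\infty(t_0-2R,t_0+2R)$.
\end{lem}

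\begin{proof}
We have $\tn{\zeta_\rho f}_{2,\beta}=O(\rho^{\gamma-\beta})$ as $\rho\to0$. The function $(1-\zeta_\rho)f$ is $C^2$ and vanishes near $t_0$, so its mollifications converge to it in $\tn{\cdot}_{2,\beta}$.
\end{proof}

\section{Estimates for multidimensional Wiener--Hopf operators}\label{WH:sect}

\subsection{Definitions}
The assumptions on the set and on the symbol are as follows.

\begin{cond}\label{domain:cond}
For $d=1$, the set $\Lambda$ is a finite union of open intervals, possibly unbounded, with disjoint closures. For $d\ge2$, it is a finite union of Lipschitz domains with disjoint closures, and $\partial\Lambda$ is compact.
\end{cond}

We need only one consequence: $\partial(s\Lambda)$ is covered by at most $Cs^{d-1}$ unit balls. This holds for all $s>0$ if $d=1$, and for $s\ge\alpha_0>0$, with $C$ depending on $\alpha_0$, if $d\ge2$.

\begin{cond}\label{a:cond}
The symbol $a\in C^\infty(\R^d)$ is real-valued and bounded. There are positive continuous functions $\tau$ (the scale) and $v$ (the amplitude) such that
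\[
|\nabla^ka(\xi)|\le C_k\,\tau(\xi)^{-k}v(\xi),\qquad k=0,1,\dots.
\]
The function $\tau$ is Lipschitz with constant $\nu<1$, and $C^{-1}\le v(\eta)/v(\xi)\le C$ whenever $|\eta-\xi|<\tau(\xi)$.
\end{cond}

Define
\begin{equation}\label{V:eq}
V_{\sigma,\rho}:=\int_{\R^d}\frac{v(\xi)^\sigma}{\tau(\xi)^\rho}\,d\xi.
\end{equation}
A constant is called \emph{uniform} if it does not depend on $\alpha,a,\tau,v$, although it may depend on the constants in Condition \ref{a:cond}, on $\Lambda$, on $\alpha_0$ and on the exponents.

Replacing $a,\tau,v$ by $a(\cdot/\alpha)$, $\alpha\tau(\cdot/\alpha)$, $v(\cdot/\alpha)$ turns $\op_\alpha$ into $\op:=\op_1$. It preserves Condition \ref{a:cond} and multiplies $V_{\sigma,\rho}$ by $\alpha^{d-\rho}$. We may therefore take $\alpha=1$ in the proofs. Then $\op(b)$ is the convolution with $\check b(x):=(2\pi)^{-d}\int e^{ix\cdot\xi}b(\xi)d\xi$. We write
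\[
A:=\op(a),\qquad P:=\chi_\Lambda,\qquad Q:=1-P,\qquad A_0:=PAP+QAQ.
\]
Since $A_0$ commutes with $P$ and $A-A_0=PAQ+(PAQ)^*$, we have
\begin{equation}\label{block:eq}
D_1(a,\Lambda;f)=P\bigl(f(A_0)-f(A)\bigr)P,\qquad \|A-A_0\|_p^p\le2\|PAQ\|_p^p\quad(0<p\le1).
\end{equation}

\subsection{The main estimate}
We use the partition of unity from \cite[Theorem 1.4.10]{Hor}. There are points $\xi_j$ such that the balls $B_j$ with centres $\xi_j$ and radii $\tau_j:=\tau(\xi_j)$ cover $\R^d$ with multiplicity at most $C(d,\nu)$. There are also non-negative $\phi_j\in C_0^\infty(B_j)$ with $\sum\phi_j=1$ and $|\nabla^k\phi_j|\le C(k,d,\nu)\tau_j^{-k}$.

\begin{lem}\label{symbol:lem}
Assume Conditions \ref{domain:cond} and \ref{a:cond}, and for $d\ge2$ assume that $\tau\ge\alpha_0>0$. Then for $0<p\le1$
\[
\|PAQ\|_p^p\le CV_{p,1}
\]
with a uniform constant. If $d=1$ and $V_{p,1}<\infty$, then also $\check a\in L^1(\R)$.
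\end{lem}

\begin{proof}
Let $v_j:=v(\xi_j)$. On $B_j$ the functions $\tau,v$ are comparable to $\tau_j,v_j$, so
\begin{equation}\label{sum:eq}
\sum_j\tau_j^{d-1}v_j^p\le CV_{p,1}.
\end{equation}
The functions $b_j(\xi):=v_j^{-1}(a\phi_j)(\xi_j+\tau_j\xi)$ are supported in the unit ball, and each of their derivatives is bounded uniformly in $j$. Thus the $\check b_j$ form a bounded set in the Schwartz space. In particular $\|\check a\|_{L^1}\le C\sum v_j$, and the last assertion follows from \eqref{sum:eq}.

By modulation and dilation, $P\op(a\phi_j)Q$ is unitarily equivalent to $v_j\chi_G\op(b)(1-\chi_G)$, where $b=b_j$ and $G=\tau_j\Lambda$. Fix a real $\psi\in C_0^\infty((-\pi,\pi)^d)$ equal to $1$ on the unit ball. For $w\in L^2(\R^d)$, expand $\psi\hat w$ in a Fourier series on $(-\pi,\pi)^d$ and multiply by $b$. This gives the sampling formula
\[
\op(b)w=\sum_{k\in\Z^d}\bigl(w,\check\psi(\cdot-k)\bigr)\,\check b(\cdot-k).
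\]
Each term is an operator of rank one, so by \eqref{tri:eq}
\[
\|\chi_G\op(b)(1-\chi_G)\|_p^p\le\sum_{k\in\Z^d}\|\chi_G\check b(\cdot-k)\|_{L^2}^p\,\|(1-\chi_G)\check\psi(\cdot-k)\|_{L^2}^p.
\]
The open ball with centre $k$ and radius $\dist(k,\partial G)$ lies either in $G$ or in its complement. Hence one of the two factors involves only the tail of a Schwartz function, and the $k$-th term is at most $C(1+\dist(k,\partial G))^{-d-1}$. If the unit balls with centres $x_1,\dots,x_M$ cover $\partial G$, this is at most $C\sum_i(1+|k-x_i|)^{-d-1}$. The sum over $k$ is therefore bounded by $CM$, and we can take $M\le C\tau_j^{d-1}$. Summing over $j$ with \eqref{tri:eq} and \eqref{sum:eq} completes the proof.
\end{proof}

\begin{thm}\label{bound:thm}
Let $f$, $\Lambda$ and $a$ satisfy Conditions \ref{f:cond}, \ref{domain:cond} and \ref{a:cond}, with $R<\infty$. For $d\ge2$ assume that $\alpha\inf\tau\ge\alpha_0>0$. Let $\sigma\in(0,1]$, $\sigma<\gamma$, and let $q=1$ or $(n-\sigma)^{-1}<q<1$. Then
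\[
\|D_\alpha(a,\Lambda;f)\|_q^q\le C\alpha^{d-1}R^{q(\gamma-\sigma)}\tn f_{n,\gamma}^q\,V_{q\sigma,1},
\]
with a uniform constant independent of $f$, $R$ and $t_0$.
\end{thm}

\begin{proof}
Take $\alpha=1$ and combine \eqref{block:eq}, Proposition \ref{nonsmooth:prop} and Lemma \ref{symbol:lem} with $p=q\sigma$.
\end{proof}

This contains the estimate of \cite[Theorem 3.5]{LSS}. It also covers the borderline case $n=2$, $q=\sigma=1$, which is excluded there but occurs in \cite[Theorem 4.7]{LSS}.

\section{Asymptotic results for the one-dimensional case}\label{asymp:sect}

Let $d=1$. Widom's coefficient is defined by
\begin{align}
U(s_1,s_2;f)&:=\int_0^1\frac{f((1-t)s_1+ts_2)-(1-t)f(s_1)-tf(s_2)}{t(1-t)}\,dt,\label{U:eq}\\
\CB(a;f)&:=\frac1{8\pi^2}\iint\frac{U(a(\xi),a(\eta);f)}{|\xi-\eta|^2}\,d\xi\,d\eta.\label{B:eq}
\end{align}
It does not change when $a$ is replaced by $a(\cdot/\alpha)$.

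\begin{thm}\label{half:thm}
Let $a$ satisfy Condition \ref{a:cond}, with $V_{\sigma,1}<\infty$ for some $\sigma\in(0,1]$. Let $f$ belong to $C^2(\R)$ or satisfy Condition \ref{f:cond} with $n=2$ and $\gamma>\sigma$. Then the integral \eqref{B:eq} converges absolutely, and for every half-line $J$ and every $\alpha>0$
\[
\tr D_\alpha(a,J;f)=\CB(a;f).
\]
\end{thm}

In particular, \eqref{B:eq} agrees with the principal value used in \cite{LSS,S16}.

Now let $I\subset\R$ satisfy Condition \ref{domain:cond}. Denote its endpoints by $x_1<\dots<x_\omega$, and choose $\ell>0$ such that $x_{i+1}-x_i\ge\ell$ for all $i$. Let $J_i$ be the half-line that coincides with $I$ near $x_i$.

\begin{thm}\label{reduce:thm}
Let $m\ge2$ and $r>0$. Suppose that $a\in C^m(\R)$ is real-valued, $|a|\le r$ and $a^{(m)}\in L^1(\R)$. Then for $g\in C^{m+1}(\R)$ and all $\alpha>0$
\[
\Bigl\|D_\alpha(a,I;g)-\sum_{i=1}^\omega D_\alpha(a,J_i;g)\Bigr\|_1\le C_m\,\omega\,(\alpha\ell)^{1-m}\|a^{(m)}\|_{L^1}\max_{0\le k\le m+1}\ \sup_{|t|\le2r}r^{k-1}|g^{(k)}(t)|,
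\]
where $C_m$ depends only on $m$.
\end{thm}

Under Condition \ref{a:cond} we have $\|a^{(m)}\|_{L^1}\le CV_{1,m}$. So whenever the half-line formula holds, Theorem \ref{reduce:thm} gives the remainder estimate for smooth functions in \cite[Theorem 4.4]{LSS}, with fewer derivatives of $g$. The main result is the following.

\begin{thm}\label{asymp:thm}
Let $I$ be as above, and let $f$ satisfy Condition \ref{f:cond} with $n=2$. Let $a$ satisfy Condition \ref{a:cond}, with $v\le1$ and $V_{\sigma,1}<\infty$ for some $\sigma\in(0,1]$, $\sigma<\gamma$. Let $m\ge2$. Then for every $\varepsilon>0$ there is a uniform constant $C_\varepsilon$, depending also on $f$, such that for all $\alpha>0$
\begin{equation}\label{eps:eq}
\bigl|\tr D_\alpha(a,I;f)-\omega\CB(a;f)\bigr|\le\varepsilon V_{\sigma,1}+C_\varepsilon\,\alpha^{1-m}V_{1,m}.
\end{equation}
Consequently, if $a,\tau,v$ vary with $\alpha$ so that $\alpha^{1-m}V_{1,m}/V_{\sigma,1}\to0$ uniformly as $\alpha\to\infty$, then
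\[
\lim_{\alpha\to\infty}\frac{1}{V_{\sigma,1}}\bigl(\tr D_\alpha(a,I;f)-\omega\CB(a;f)\bigr)=0
\]
uniformly in $a,\tau,v$.
\end{thm}

This is \cite[Theorem 4.7]{LSS}, where it is assumed in addition that $m\ge3$ and $\alpha\inf\tau\ge\alpha_0$.

\begin{rem}
The versions for the symbols $\lambda a$, $\lambda>0$, in \cite[Theorems 3.5, 3.6, 4.8]{LSS} follow by scaling. For $t_0=0$ the function $\lambda^{-\gamma}f(\lambda\,\cdot)$ has the same norm as $f$. The function $-t\log|t|$ is homogeneous of degree one modulo linear functions, on which $D_\alpha$ and $\CB$ vanish.
\end{rem}

\section{Proof of Theorem \ref{half:thm}: the half-line}\label{half:sect}

By scaling and translation we may take $\alpha=1$ and $J=\R_\pm$. In this section $P=\chi_{\R_+}$. By Lemma \ref{symbol:lem}, $A-A_0\in\GS_\sigma\subset\GS_1$ and $\check a\in L^1$. As $A_0$ commutes with $P$,
\begin{equation}\label{comm:eq}
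[P,g(A)]=[P,g(A)-g(A_0)].
\end{equation}
By Lemma \ref{smooth:lem}, this operator is trace class for $g\in C^2(\R)$. In the Fourier representation $P$ has the kernel $(2\pi i)^{-1}(\xi-\eta-i0)^{-1}$. Hence, for a smooth bounded symbol $b$,
\begin{equation}\label{kernel:eq}
[P,\op(b)]\quad\text{has the kernel}\quad-\frac1{2\pi i}\,\frac{b(\xi)-b(\eta)}{\xi-\eta}.
\end{equation}

\subsection{Absolute convergence}
If $g$ is $C^2$ on the segment between $s_1$ and $s_2$, then the error bound for linear interpolation gives
\begin{equation}\label{UC2:eq}
|U(s_1,s_2;g)|\le\tfrac12|s_1-s_2|^2\max|g''|,
\end{equation}
with the maximum taken over that segment. For non-smooth functions we have the following substitute.

\begin{lem}\label{abs:lem}
Let $f$ satisfy Condition \ref{f:cond} with $n=2$ and $\gamma>\sigma$, and let $|a-t_0|\le r$. Then
\[
\iint\frac{|U(a(\xi),a(\eta);f)|}{|\xi-\eta|^2}\,d\xi\,d\eta\le Cr^{\gamma-\sigma}\tn f_{2,\gamma}\|A-A_0\|_\sigma^\sigma.
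\]
\end{lem}

\begin{proof}
Subtracting $t_0$ from $a$, we may assume that $t_0=0$. Let $\tn f_{2,\gamma}=1$. We claim that
\begin{equation}\label{Upoint:eq}
|U(s_1,s_2;f)|\le C\rho^{\gamma-2}|s_1-s_2|^2\qquad\text{if }\ \rho/2<\max\{|s_1|,|s_2|\}\le\rho.
\end{equation}
By scaling it suffices to take $\rho=1$. If $|s_1-s_2|\le1/4$, then $1/4\le|t|\le1$ on the segment between $s_1$ and $s_2$, and \eqref{UC2:eq} applies. Otherwise we only need $|U|\le C$. This holds because $f$ is H\"older on $[-1,1]$ with exponent $\varkappa=\min\{1,\gamma\}$, so that the integrand in \eqref{U:eq} is at most $C(t^{\varkappa-1}+(1-t)^{\varkappa-1})$.

Put $\rho_j:=2^{-j}r$ and $u_j(t):=u(t/\rho_j)$. Since $|u(x)-u(y)|\ge|x-y|$ for $x,y\in[-1,1]$, the bound \eqref{Upoint:eq} implies that
\[
|U(s_1,s_2;f)|\le C\sum_{j\ge0}\rho_j^\gamma\,|u_j(s_1)-u_j(s_2)|^2,\qquad s_1,s_2\in[-r,r].
\]
By \eqref{kernel:eq}, \eqref{comm:eq} and Lemma \ref{cayley:lem} with $q=2$, $p=\sigma$, $k=1$, the integral in the lemma is therefore at most
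\[
C\sum_{j\ge0}\rho_j^\gamma\,\|[P,u_j(A)]\|_2^2\le C\sum_{j\ge0}\rho_j^{\gamma-\sigma}\|A-A_0\|_\sigma^\sigma.\qedhere
\]
\end{proof}

\subsection{The trace formula}\label{widom:subsect}
We prove the identity for successively larger classes of functions.

\underline{Step 1: $g_s(t)=(1-st)^{-1}$ with small real $s$.}
Let $b:=\log(1-sa)$, so that $g_s\circ a=e^{-b}$. The power series for the logarithm shows that $\check b\in L^1$. Write $b=b_++b_-$, with $\check b_\pm$ supported on $\R_\pm$. Then $Q\op(b_+)P=0$ and $P\op(b_-)Q=0$. Let $W(c)$ denote $P\op(c)P$ acting on $L^2(\R_+)$, and put $X:=W(b_-)$, $Y:=W(b_+)$. For any bounded symbol $c$ we get $W(b_-c)=XW(c)$ and $W(cb_+)=W(c)Y$. It follows that $W(e^{-b_-})=e^{-X}$, that $W(e^{\pm b})=e^{\pm X}e^{\pm Y}$, and that
\begin{equation}\label{Yc:eq}
[Y,W(c)]=-P\op(b)Q\op(c)P.
\end{equation}
The last operator is trace class, since $P\op(b)Q$ is. Now
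\[
D_1(a,\R_+;g_s)=W(e^b)^{-1}-W(e^{-b})=[e^{-Y},e^{-X}]=-\int_0^1e^{-\theta Y}[Y,e^{-X}]e^{-(1-\theta)Y}d\theta.
\]
By cyclicity of the trace and \eqref{Yc:eq},
\[
\tr D_1(a,\R_+;g_s)=-\tr[Y,e^{-X}e^{-Y}]=\tr\bigl(P\op(b)Q\op(e^{-b})P\bigr).
\]
The same argument gives the same formula for $\R_-$, with $P$ and $Q$ interchanged. The two traces are equal, because the operators $D_1(a,\R_\pm;g_s)$ are self-adjoint and the antiunitary map $w(x)\mapsto\overline{w(-x)}$ takes one to the other. Adding the two formulas and using \eqref{kernel:eq}, we find that
\begin{align*}
2\tr D_1(a,\R_\pm;g_s)&=-\tr\bigl([P,\op(b)][P,\op(e^{-b})]\bigr)\\
&=\frac1{4\pi^2}\iint\frac{(b(\xi)-b(\eta))(e^{-b(\xi)}-e^{-b(\eta)})}{|\xi-\eta|^2}\,d\xi\,d\eta.
\end{align*}
On the other hand, with $y_j:=1-ss_j$,
\[
U(s_1,s_2;g_s)=-\frac{(y_1-y_2)^2}{y_1y_2}\int_0^1\frac{dt}{(1-t)y_1+ty_2}=(\log y_1-\log y_2)\Bigl(\frac1{y_1}-\frac1{y_2}\Bigr).
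\]
Thus $\tr D_1(a,\R_\pm;g_s)=\CB(a;g_s)$.

\underline{Step 2: $g\in C^2$.} Let $|a|\le r$. Both $g\mapsto\tr D_1(a,\R_\pm;g)$ and $g\mapsto\CB(a;g)$ are continuous linear functionals on $C^2[-r,r]$. For the first, use \eqref{block:eq} and Lemma \ref{smooth:lem} for a compactly supported extension of $g$. For the second, use \eqref{UC2:eq}, \eqref{kernel:eq} and $[P,A]\in\GS_2$, which also give absolute convergence. By Step 1 the functionals agree on $g_s=\sum_k s^kt^k$ for all small $s$. Hence they agree on polynomials, and so on $C^2[-r,r]$.

\underline{Step 3: non-smooth $f$.} We may assume that $R<\infty$. Fix $\beta\in(\sigma,\gamma)$. By Theorem \ref{bound:thm} and Lemma \ref{abs:lem}, both functionals are continuous in the norm $\tn\cdot_{2,\beta}$ on functions supported in $[t_0-2R,t_0+2R]$. Lemma \ref{dense:lem} and Step 2 complete the proof. \qed

\section{Proofs of Theorems \ref{reduce:thm} and \ref{asymp:thm}: several intervals}\label{int:sect}

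\subsection{Locality}
Let $a$ be as in Theorem \ref{reduce:thm}, with $\alpha=r=1$, and write $W_E:=\chi_EA\chi_E$. For an interval $N$, bounded or not, let $N^\delta$ be its open $\delta$-neighbourhood. For $g\in C[-1,1]$ define $L(g)\in[0,\infty]$ as the least constant such that
\begin{equation}\label{L:eq}
\bigl\|\chi_N\bigl(g(W_E)-g(W_F)\bigr)\bigr\|_1\le L(g)\,\delta^{1-m}
\end{equation}
for all intervals $N$, all $\delta>0$, and all measurable sets $E,F\subset\R$ that coincide on $N^\delta$. The functional $L$ vanishes on constants, and $L(\sum c_kg_k)\le\sum|c_k|L(g_k)$ for uniformly convergent series. If $F=E\cap N^\delta$, then $g(W_F)$ commutes with $\chi_{N^\delta}$. So \eqref{L:eq} implies that, for every $E$,
\begin{equation}\label{off:eq}
\|\chi_Ng(W_E)(1-\chi_{N^\delta})\|_1\le L(g)\,\delta^{1-m}.
\end{equation}

\begin{lem}\label{local:lem}
The functional $L$ has the following properties.
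\begin{enumerate}
\item[(i)] For the function $t\mapsto t$ we have $L(t)\le\|a^{(m)}\|_{L^1}$.
\item[(ii)] If $|g|\le1$, then $L(g^k)\le3k^mL(g)$ for $k=1,2,\dots$.
\item[(iii)] If $g\in C^{m+1}[-2,2]$, then $L(g)\le C_m\|a^{(m)}\|_{L^1}\|g\|_{C^{m+1}[-2,2]}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\chi_N(W_E-W_F)=\chi_{N\cap E}A(\chi_E-\chi_F)$, and $\chi_E-\chi_F$ vanishes on $N^\delta$. The complement of $N^\delta$ consists of at most two half-lines. By translation and by taking adjoints, it suffices to bound the trace norm of $\chi_{(\delta,\infty)}A\chi_{(-\infty,0)}$ by $\frac12\delta^{1-m}\|a^{(m)}\|_{L^1}$. For $x>y$ the kernel of $A$ is
\[
\frac{i^m}{2\pi(x-y)^m}\int e^{i(x-y)\xi}a^{(m)}(\xi)\,d\xi=\frac{i^m}{2\pi(m-1)!}\int\!\!\int_0^\infty a^{(m)}(\xi)\,s^{m-1}e^{(i\xi-s)(x-y)}\,ds\,d\xi.
\]
For $x>\delta$ and $y<0$, the kernel $e^{(i\xi-s)(x-y)}$ defines an operator of rank one and norm $e^{-s\delta}/(2s)$. Integration in $s$ and $\xi$ gives the bound $\delta^{1-m}\|a^{(m)}\|_{L^1}/(4\pi(m-1))$.

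(ii) Let $E,F$ coincide on $N^\delta$. Put $S:=g(W_E)$, $T:=g(W_F)$ and $\Delta_j:=S^{k-j}-T^{k-j}$. Let $\chi_0:=\chi_N$, and let $\chi_j$ be the indicator of $N^{j\delta/k}$ for $1\le j\le k$. For $0\le j<k$,
\[
\chi_j\Delta_j=\chi_j(S-T)T^{k-j-1}+\chi_jS(1-\chi_{j+1})\Delta_{j+1}+\chi_jS\chi_{j+1}\Delta_{j+1}.
\]
The operators $S,T$ are contractions. So \eqref{L:eq} and \eqref{off:eq}, with $\delta/k$ in place of $\delta$, give
\[
\|\chi_j\Delta_j\|_1\le3L(g)(\delta/k)^{1-m}+\|\chi_{j+1}\Delta_{j+1}\|_1.
\]
Since $\Delta_k=0$, summation over $j$ yields $\|\chi_N\Delta_0\|_1\le3k^mL(g)\delta^{1-m}$.

(iii) By (ii) and the exponential series, $L(e^{\pm it})\le C_mL(t)$. Using (ii) again, we get $L(e^{ikt})\le C_m|k|^mL(t)$ for $k\in\Z$. The function $g(t)\zeta(t)$ equals $g$ on $[-1,1]$. Its Fourier coefficients on $(-\pi,\pi)$ satisfy $\sum|k|^m|c_k|\le C_m\|g\|_{C^{m+1}[-2,2]}$, by the Cauchy--Schwarz inequality and Parseval's identity. It remains to use (i).
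\end{proof}

\subsection{Proof of Theorem \ref{reduce:thm}}
Replacing $a$ by $r^{-1}a(\cdot/\alpha)$ and $g$ by $g(r\,\cdot)$, we may take $\alpha=r=1$. Write $D(E):=D_1(a,E;g)$. If $E,F$ coincide on $N^\delta$, then
\[
\chi_N\bigl(D(E)-D(F)\bigr)=\chi_{N\cap E}\bigl(g(W_E)-g(W_F)\bigr)-\chi_{N\cap E}\,g(A)(\chi_E-\chi_F).
\]
Hence, by \eqref{L:eq} and by \eqref{off:eq} for $A=W_\R$,
\begin{equation}\label{Dloc:eq}
\bigl\|\chi_N\bigl(D(E)-D(F)\bigr)\bigr\|_1\le2L(g)\,\delta^{1-m}.
\end{equation}
The case $\omega=0$ is trivial, since $D(\R)=D(\varnothing)=0$. Otherwise cut $\R$ at the midpoints between consecutive $x_i$ into intervals $N_i\ni x_i$, and take $\delta=\ell/2$. Then
\[
D(I)-\sum_iD(J_i)=\sum_i\chi_{N_i}\bigl(D(I)-D(J_i)\bigr)-\sum_i(1-\chi_{N_i})D(J_i).
\]
The sets $I$ and $J_i$ coincide on $N_i^\delta$. The set $\R\setminus N_i$ has at most two components, and on the $\delta$-neighbourhood of each of them $J_i$ coincides with $\R$ or with $\varnothing$. So the right-hand side is a sum of at most $3\omega$ operators to which \eqref{Dloc:eq} applies. Lemma \ref{local:lem}(iii) completes the proof. \qed

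\subsection{Proof of Theorem \ref{asymp:thm}}
Since $v\le1$, we have $|a|\le C_0$. Thus a cut-off independent of $a$ allows us to assume that $R<\infty$. By Theorem \ref{half:thm}, the quantity to be estimated equals
\[
\Phi(f):=\tr\Bigl(D_\alpha(a,I;f)-\sum_{i=1}^\omega D_\alpha(a,J_i;f)\Bigr).
\]
Fix $\beta\in(\sigma,\gamma)$, and let $g$ be one of the smooth approximations of $f$ from Lemma \ref{dense:lem}. Apply Theorem \ref{bound:thm} with $q=1$ to $f-g$, and Theorem \ref{reduce:thm} to $g$. This gives
\[
|\Phi(f)|\le|\Phi(f-g)|+|\Phi(g)|\le CR^{\beta-\sigma}\tn{f-g}_{2,\beta}V_{\sigma,1}+C(g)\,\alpha^{1-m}V_{1,m},
\]
with uniform constants. Choose $g$ so that the coefficient of $V_{\sigma,1}$ is at most $\varepsilon$. This choice does not depend on $\alpha,a,\tau,v$, so \eqref{eps:eq} follows. \qed

\section{Entanglement entropy and local entropy}\label{entropy:sect}

Fix $\mu\in\R$ and $T_0>0$, and consider the Fermi symbol
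\[
a_T(\xi):=\bigl(1+e^{(h(\xi)-\mu)/T}\bigr)^{-1},\qquad0<T\le T_0.
\]
We assume that $h\in C^\infty(\R^d)$ is real-valued, that $h(\xi)\ge c|\xi|^{\beta_1}$ for large $|\xi|$, and that $|\nabla^kh(\xi)|\le C_k(1+|\xi|)^{\beta_2}$ for $k\ge1$, where $\beta_1>0$ and $\beta_2\ge0$. We also assume that $\nabla h\ne0$ on $S:=\{h=\mu\}$.

For $\kappa>0$ the R\'enyi function is $\eta_\kappa(t):=(1-\kappa)^{-1}\log(t^\kappa+(1-t)^\kappa)$ for $t\in(0,1)$, and zero elsewhere; $\eta_1$ is defined as the limit. Following \cite{LSS}, the entanglement entropy is
\[
\mathrm H_\kappa(T;\alpha\Lambda):=\tr D_\alpha(a_T,\Lambda;\eta_\kappa)+\tr D_\alpha(a_T,\R^d\setminus\Lambda;\eta_\kappa).
\]
For bounded $\Lambda$ the local entropy $\tr\eta_\kappa(W_\alpha(a_T;\Lambda))$ is the sum of $\tr D_\alpha(a_T,\Lambda;\eta_\kappa)$ and the volume term $(\alpha/2\pi)^d|\Lambda|\int\eta_\kappa(a_T)\,d\xi$. Hence \cite[Theorems 10.1, 10.2]{LSS} follow from the next statement, applied to $\Lambda$ and to the interior of its complement.

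\begin{cor}
Let $\Lambda$ satisfy Condition \ref{domain:cond}, and let $\alpha T\ge\alpha_0>0$. Then
\[
\|D_\alpha(a_T,\Lambda;\eta_\kappa)\|_1\le C\alpha^{d-1}(1+|\log T|),
\]
with $C$ independent of $\alpha$ and $T$. If $d=1$, then as $\alpha\to\infty$, uniformly in such $T$,
\[
\tr D_\alpha(a_T,\Lambda;\eta_\kappa)=\omega\CB(a_T;\eta_\kappa)+o(1+|\log T|).
\]
\end{cor}

\begin{proof}
Fix $0<\sigma<\gamma<\min\{1,\kappa\}$. The function $\eta_\kappa$ is a sum of two functions satisfying Condition \ref{f:cond} with $n=2$, one with $t_0=0$ and one with $t_0=1$. Put
\[
\varrho(\xi):=\min\{1,\dist(\xi,S)\},\qquad\tau:=\frac{\varrho+T}{2+2T_0},\qquad v(\xi):=(1+|\xi|)^{-(d+1)/\sigma}.
\]
The assumptions on $h$ give $|h-\mu|\ge c\varrho\,(1+|\xi|)^{\beta_1}$. In particular $a_T\le Cv$, and for $k\ge1$ the chain rule yields
\[
\tau^k|\nabla^ka_T|\le C_k(1+\varrho/T)^k(1+|\xi|)^{k\beta_2}e^{-c\varrho(1+|\xi|)^{\beta_1}/T}\le C_k'v,
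\]
because $\varrho=1$ for large $|\xi|$. Thus Condition \ref{a:cond} holds with constants independent of $T$, and $\tau\ge cT$. Since $S$ is a compact smooth hypersurface, the set $\{\varrho<s\}$ has measure at most $Cs$ for $s\le1$. Therefore $V_{\sigma,1}\le C(1+|\log T|)$ and $V_{1,2}\le C/T$.

The first claim now follows from Theorem \ref{bound:thm}. For $d=1$, the bound \eqref{eps:eq} with $m=2$ shows that the remainder is at most $C\varepsilon(1+|\log T|)+C_\varepsilon(\alpha T)^{-1}$. Considering $T\ge\alpha^{-1/2}$ and $T<\alpha^{-1/2}$ separately, we see that $\alpha T(1+|\log T|)\to\infty$ uniformly. This proves the second claim.
\end{proof}

\end{document}
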